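# A commutator proof of Witte's splitting theorem for skew power series rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witte proved that the K-theory localisation sequence of a skew power series ring $B=A[[t;\sigma,\delta]]$ breaks into split short exact sequences when $\sigma$ is conjugation by a unit of $B$. We give a short proof under weaker, one-sided hypotheses. It uses no completed tensor products. The key step is to solve the recurrence $b_{n+1}=tb_n+\gamma c_n$ in null sequences of $B$.

## 1. The theorem

Modules are left modules unless stated otherwise. A topological module is *pseudocompact* if it is Hausdorff and complete and has a neighbourhood basis of $0$ consisting of open submodules of finite colength. A topological ring is *left pseudocompact* if it is pseudocompact as a module over itself. We write $\mathbf{PC}(R)$ for the category of pseudocompact $R$-modules and continuous linear maps.

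Let $A\subset B$ be left pseudocompact rings, with $A$ carrying the induced topology. Assume that there are $t\in B$, $\gamma\in B^\times$ and maps $\sigma,\delta\colon A\to A$ with the following properties.

* **(H1)** $B=\prod_{n\ge0}At^n$ as a topological left $A$-module. In particular $t^n\to0$.
* **(H2)** $ta=\sigma(a)t+\delta(a)$ and $\sigma(a)=\gamma a\gamma^{-1}$ for all $a\in A$.

A complex is *strictly perfect* if it is bounded with finitely generated projective terms. It is *perfect* if it is quasi-isomorphic to a strictly perfect complex. As in [W1], we use the following Waldhausen categories.

* $\mathbf{SP}(B)$ consists of the strictly perfect complexes of $B$-modules.
* $\mathbf{TSP}(B)$ consists of the bounded complexes of projective objects of $\mathbf{PC}(B)$ that are perfect over $B$.

In both, the cofibrations are the degreewise split injections and the weak equivalences are the quasi-isomorphisms. Both compute $K(B)$.

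If $\mathbf X$ is either category, let $\mathbf X^A$ be the full subcategory of complexes that are perfect over $A$. Let $\mathbf X_A$ be $\mathbf X$ with, as weak equivalences, the maps whose cone lies in $\mathbf X^A$.

**Theorem.** *Assume* (H1) *and* (H2), *and let $\mathbf X$ be $\mathbf{SP}(B)$ or $\mathbf{TSP}(B)$. The inclusion $j\colon\mathbf X^A\to\mathbf X$ induces a null-homotopic map of K-theory spectra. The localisation sequence of $\mathbf X^A\to\mathbf X\to\mathbf X_A$ breaks into split exact sequences*

$$0\to K_{n+1}(B)\to K_{n+1}(\mathbf X_A)\to K_n(\mathbf X^A)\to0\qquad(n\ge0).$$

### Previous work

Suppose that $A$ and $B$ are noetherian and that $M$ is a $B$-module finitely generated over $A$. Schneider and Venjakob [SV1, Prop. 2.2, Rem. 2.3] constructed an exact sequence

$$0\to B\otimes_AM\to B\otimes_AM\to M\to0. \tag{1}$$

They deduced a vanishing statement in higher K-theory [SV1, Prop. 3.4]. Burns [Bu] and Schneider–Venjakob [SV2] used (1) to split the boundary map from $K_1$ to $K_0$.

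The theorem in all degrees, without noetherian or regularity assumptions, is due to Witte [W1, Thm. 2.10]. His is the only proof in this generality that I know of, and later work such as [W2] quotes it. It extends (1) to all pseudocompact modules and then applies additivity. This takes three preparatory stages.

1. It develops completed tensor products of topological bimodules: the universal property, commutation with limits, pseudocompactness, right exactness, and comparison with the ordinary tensor product [W1, Props. 1.6, 1.7, 1.9, 1.10, 1.14].
2. It proves exactness of the completed version of (1). This uses topological generators of a kernel, a calculation with double power series, and a snake lemma argument [W1, Prop. 2.4].
3. It shows that completed base change is an exact functor between the categories $\mathbf{TSP}$ [W1, Lemma 2.8].

### What is new

We map into $B$ instead of tensoring with $B$. Continuous $A$-linear maps into $B$ form a right $B$-module without any completion, and the continuous $A$-linear maps $B\to B$ are just the null sequences in $B$. As a result, stage 1 disappears. Stage 2 is replaced by one recurrence (Lemma 2), and stage 3 by the fact that additive functors preserve homotopy equivalences. No further K-theory is needed in exchange: we use the same three basic theorems as [W1].

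The proof also needs fewer hypotheses. Witte additionally assumes that $A$ is right pseudocompact and that $B$ is pseudocompact as a right $A$-module. We use neither assumption, nor his standing conditions that $\sigma$ be bijective and $\delta$ topologically nilpotent. For example, our hypotheses allow $B=A[[t]]$ with $A$ left artinian but not right artinian.

Two ingredients are inherited. Applying additivity to a sequence with two equal terms goes back to Quillen's work on Gersten's conjecture [Q, §7, Thms. 5.11, 5.13]. The sequence in Lemma 2 is formally dual to (1), and an operator related to our $\Delta$ occurs in [SV1, §3]. The new observation is that this dual sequence has a direct elementary proof and suffices on its own.

Sections 2 and 3 contain the whole proof of the Theorem. Section 4 recovers the applications to Ore localisations. No result of [W1] is used.

## 2. Standard tools

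**Pseudocompact modules.** Let $R$ be left pseudocompact. Then $\mathbf{PC}(R)$ is abelian, the forgetful functor to abstract modules is exact and faithful, and products of copies of $R$ are projective. See [G, IV.3] and [Br, §1]; these facts are recalled in [SV1, §0].

A finitely generated projective $R$-module is topologised as a summand of some $R^r$. Every linear map from it to a topological $R$-module is continuous.

**Lemma 1.** *Let $P$ be a bounded complex of projectives in $\mathbf{PC}(R)$ that is perfect as a complex of abstract $R$-modules. Then $P$ is homotopy equivalent in $\mathbf{PC}(R)$ to a strictly perfect complex.*

*Proof.* Choose a quasi-isomorphism $Q\to P$ with $Q$ strictly perfect. It is automatically continuous. It is therefore a quasi-isomorphism between bounded complexes of projectives in the abelian category $\mathbf{PC}(R)$, hence a homotopy equivalence. ∎

**K-theory.** We use three theorems of Waldhausen in the form given in [TT]. All our categories of complexes, and their opposites, are complicial biWaldhausen categories closed under canonical homotopy pushouts and pullbacks. As usual, we work in a fixed universe.

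* *Localisation* [TT, 1.8.2]. The sequence $K(\mathbf X^A)\to K(\mathbf X)\to K(\mathbf X_A)$ is a homotopy fibre sequence of spectra.
* *Approximation* [TT, 1.9.8]. An exact inclusion of such categories that induces an equivalence of derived categories induces an equivalence of K-theory spectra.
* *Additivity* [TT, 1.7.3]. A cofibration sequence $F'\rightarrowtail F\twoheadrightarrow F''$ of exact functors gives a homotopy $K(F)\simeq K(F')+K(F'')$.

## 3. The proof

For a finitely generated projective $B$-module $P$, put

$$D(P)=\operatorname{Hom}_B(P,B),\qquad F(P)=\operatorname{Hom}_A^{\mathrm{cont}}(P,B).$$

Both are right $B$-modules via $(fb)(x)=f(x)b$, and $D(P)\subset F(P)$. For $f\in F(P)$, define the normalised commutator with $t$ by

$$(\Delta f)(x)=\gamma^{-1}\bigl(f(tx)-tf(x)\bigr).$$

**Lemma 2.** *The sequence*

$$0\to D(P)\to F(P)\xrightarrow{\ \Delta\ }F(P)\to0 \tag{2}$$

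*is an exact sequence of right $B$-modules, natural in $P$.*

*Proof.* Let $a\in A$. When we expand $ta$ by (H2), the two terms $\delta(a)f(x)$ cancel:

$$f(tax)-tf(ax)=\sigma(a)\bigl(f(tx)-tf(x)\bigr).$$

Since $\gamma^{-1}\sigma(a)=a\gamma^{-1}$, the continuous map $\Delta f$ is $A$-linear. Clearly $\Delta$ is right $B$-linear and natural. The functors are additive, so it suffices to prove exactness for $P=B$.

By (H1), the map $f\mapsto(b_n)_n=(f(t^n))_n$ identifies $F(B)$ with the set of sequences in $B$ that tend to $0$. Indeed, given such a sequence, set $f(\sum a_nt^n)=\sum a_nb_n$. Modulo any open left ideal this is a fixed finite sum, so it converges and defines a continuous map.

In these coordinates,

$$\Delta\bigl((b_n)_n\bigr)=\bigl(\gamma^{-1}(b_{n+1}-tb_n)\bigr)_n .$$

The kernel consists of the sequences $(t^nb_0)_n$. These are the maps $x\mapsto xb_0$, which make up $D(B)$.

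For surjectivity, let $c_n\to0$ and define

$$b_0=0,\qquad b_{n+1}=tb_n+\gamma c_n .$$

We must show that $b_n\to0$. Let $U$ be an open left ideal, and choose $N$ with $c_n\in U$ for all $n\ge N$. Then $b_{N+k}\equiv t^kb_N \pmod U$ for all $k\ge0$. Since $t^kb_N\to0$, we have $b_n\in U$ for all large $n$. ∎

**Proof of the Theorem.** First let $\mathbf X=\mathbf{SP}(B)$. We apply $D$ and $F$ to complexes degreewise.

These functors are contravariant, so we take as target the opposite $\mathbf W$ of the category of perfect complexes of right $B$-modules. Its cofibrations are the opposites of the degreewise surjections. Its weak equivalences are the opposites of the quasi-isomorphisms.

*Step 1: $K(D)\colon K(\mathbf X)\to K(\mathbf W)$ is an equivalence.* The functor $D$ is an anti-equivalence between strictly perfect complexes of left and of right $B$-modules. Strictly perfect and perfect complexes have the same derived category, so approximation applies.

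*Step 2: $F$ is an exact functor $\mathbf X^A\to\mathbf W$.* Let $P\in\mathbf X^A$. By (H1), its terms are projective in $\mathbf{PC}(A)$. By Lemma 1, it is homotopy equivalent in $\mathbf{PC}(A)$ to a strictly perfect complex $Q$ of $A$-modules. So $F(P)$ is homotopy equivalent to $\operatorname{Hom}_A(Q,B)$, which is a strictly perfect complex of right $B$-modules. Thus $F(P)\in\mathbf W$.

In $\mathbf X^A$, cofibrations are degreewise split and weak equivalences are homotopy equivalences. Since $F$ is additive, it is exact.

*Step 3: $K(j)$ is null-homotopic.* Read in $\mathbf W$, the sequence (2) is a cofibration sequence of exact functors

$$F\rightarrowtail F\twoheadrightarrow D\circ j.$$

(The pushout condition in the definition of such a sequence follows from the snake lemma.) Additivity gives $K(F)\simeq K(F)+K(D)K(j)$. Hence $K(D)K(j)\simeq0$, and $K(j)\simeq0$ by Step 1.

*Step 4: conclusion.* By Lemma 1 with $R=B$, the inclusions $\mathbf{SP}(B)\subset\mathbf{TSP}(B)$ and $\mathbf{SP}(B)^A\subset\mathbf{TSP}(B)^A$ induce equivalences of derived categories. By approximation, $K(j)\simeq0$ for $\mathbf X=\mathbf{TSP}(B)$ as well.

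In both cases the localisation sequence is a fibre sequence of spectra whose first map is null. It therefore splits:

$$K(\mathbf X_A)\simeq K(B)\vee\Sigma K(\mathbf X^A).$$

Taking $\pi_{n+1}$ gives the split exact sequences of the Theorem. ∎

## 4. Ore localisations and Iwasawa algebras

This section is not needed for the Theorem. It derives the two splittings for Ore localisations announced in the abstract of [W1].

Let $T$ be a left denominator set in a ring $R$. Call a complex *$T$-torsion* if its cohomology is $T$-torsion. For $s\in R$, let $C(s)$ be the two-term complex $R\xrightarrow{\cdot s}R$. We use two general facts.

* **(WY)** Let $K(R,R_T)$ be the K-theory of the $T$-torsion strictly perfect complexes. The cofibre of $K(R,R_T)\to K(R)$ has homotopy groups $K_n(R_T)$ for $n\ge1$. This is the localisation theorem of Weibel and Yao [WY].
* **(N)** The $T$-torsion perfect complexes form the thick subcategory of the derived category generated by the $C(s)$, $s\in T$.

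To see (N), note that the $C(s)$ are compact and $T$-torsion. If a complex $X$ is right orthogonal to all their shifts, then every $s\in T$ acts bijectively on $H^*(X)$. If $X$ is also $T$-torsion, it is acyclic. So the $C(s)$ generate the localising subcategory of $T$-torsion complexes. By [N, Lemma 2.2], a compact object in the localising subcategory generated by a set of compact objects lies in the thick subcategory they generate.

Now assume, in addition to (H1) and (H2), that $A$ is noetherian and has an open two-sided ideal $I\subset\operatorname{Jac}(A)$ stable under $\sigma$ and $\delta$. Put

$$S=\{s\in B: C(s)\text{ is perfect over }A\}.$$

**Proposition 3** ([W1, Thm. 2.18]). *The set $S$ is a left denominator set. A strictly perfect complex of $B$-modules is perfect over $A$ if and only if it is $S$-torsion.*

*Proof.* The set $T$ and step (b) below follow Witte's argument. Every finitely generated pseudocompact $A$-module has the $I$-adic topology [SV1, §0].

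Put $J_k=I^kB=\prod_nI^kt^n$ and $J=J_1$. The closed right ideal $J$ is stable under left multiplication by $A$ and by $t$, so it is two-sided. Hence $J_kJ\subset J_{k+1}$, and $T=\bigcup_{d\ge0}(t^d+J)$ is multiplicatively closed. Also $B=\varprojlim B/J_k$.

(a) *For $s\in t^d+J$, right multiplication by $s$ is injective and $B/Bs\cong A^d$ over $A$.* This is Weierstrass division. Consider

$$A^d\times B\to B,\qquad\bigl((a_i),b\bigr)\mapsto\sum_{i<d}a_it^i+bs.$$

For $s=t^d$ it is a filtered isomorphism for the complete filtrations $(I^k)^{\oplus d}\times J_k$ and $J_k$. Replacing $t^d$ by $s$ adds a map that raises the filtration. So the map remains bijective, by the geometric series.

(b) *A pseudocompact $B$-module $M$ that is finitely generated over $A$ is $T$-torsion.* For $m\in M$, the module $Bm=B/\operatorname{Ann}(m)$ is pseudocompact and finitely generated over $A$. So $IBm=Jm$ is open in it, and $t^dm\in Jm$ for large $d$. Thus an element of $T$ kills $m$.

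Applying (b) to $B/Bs$ gives the left Ore condition for $T$, and (a) gives the annihilator condition. So $T$ is a left denominator set.

Let $P$ be a strictly perfect complex of $B$-modules. If $P$ is perfect over $A$, its cohomology is finitely generated over $A$, so $P$ is $T$-torsion by (b). The converse follows from (a) and (N).

In particular, $S$ is the set of elements that become units in $B_T$. Hence $S$ is a left denominator set with $B_S=B_T$, and it has the same torsion modules as $T$. ∎

**Corollary 4.** *In this situation, let $z\in A$ be central in $B$ and put $B'=B[1/z]$. For every $n\ge0$, the sequence*

$$0\to K_{n+1}(B')\to K_{n+1}(B'_S)\to K_n(B',B'_S)\to0$$

*is split exact.*

*Proof.* For $z=1$, combine the Theorem, Proposition 3 and (WY).

In general, the image of $S$ in $B'$ is a left denominator set because $z$ is central. By naturality, (2) for $P=B$ is an exact sequence of $B$-bimodules

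$$0\to B\to E\to E\to0,$$

where $E=F(B)$ and $(bfb')(x)=f(xb)b'$. The left and right actions of $z$ on $E$ agree, since $f(xz)=zf(x)=f(x)z$. Inverting $z$ therefore gives an exact sequence of $B'$-bimodules $0\to B'\to E'\to E'\to0$.

For $P\in\mathbf{SP}(B')$, put $F'(P)=\operatorname{Hom}_{B'}(P,E')$. We obtain a natural exact sequence

$$0\to\operatorname{Hom}_{B'}(P,B')\to F'(P)\to F'(P)\to0 .$$

For $s\in S$, the complex $F'(B'\otimes_BC(s))=F(C(s))[1/z]$ is perfect over $B'$ by Step 2. By (N), $F'(P)$ is perfect for every $S$-torsion $P$. Steps 1 and 3 now apply with $B'$ and $F'$ in place of $B$ and $F$. They show that $K(B',B'_S)\to K(B')$ is null-homotopic, and (WY) finishes the proof. ∎

**Iwasawa algebras.** Let $G=H\rtimes\Gamma$ be a compact $p$-adic Lie group, where $\Gamma\cong\mathbb Z_p$ has topological generator $\gamma$. Take

$$A=\mathbb Z_p[[H]],\qquad B=\mathbb Z_p[[G]],\qquad t=\gamma-1,\qquad \delta=\sigma-\mathrm{id},\qquad I=\operatorname{Jac}(A).$$

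Condition (H1) follows from $\mathbb Z_p[[\Gamma]]=\mathbb Z_p[[t]]$, and (H2) is immediate. The ring $A$ is noetherian by Lazard's theorem, and $I$ is stable under $\sigma$, hence under $\delta$.

The canonical Ore set of [CFKSV] consists of the $s$ for which $B/Bs$ is finitely generated over $A$. Its elements are non-zero-divisors [CFKSV, Thm. 2.4], so it equals $S$ by (b) and Proposition 3.

Corollary 4 with $z=1$ splits the localisation sequence of $\mathbb Z_p[[G]]\to\mathbb Z_p[[G]]_S$. With $z=p$ it splits that of $\mathbb Z_p[[G]][1/p]\to\mathbb Z_p[[G]]_{S^*}$, where $S^*=\bigcup_kp^kS$. The proof of the second splitting in [W1, Thm. 3.7] uses the regularity of $\mathbb Z_p[[G]][1/p]$, which is not needed here.

Corollary 4 applies in the same way with $\mathbb Z_p$ replaced by any pseudocompact ring $R$ such that $p$ is topologically nilpotent in $R$ and $R[[H]]$ is noetherian.
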